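\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\renewcommand{\u}{\mathfrak u}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\CG{\mathcal G}
\newcommand\CM{\mathcal M}
\newcommand\CN{\mathcal N}
\newcommand\CR{\mathcal R}
\newcommand{\col}[1]{\mathbf{#1}}
\newcommand{\ed}{\,\text{--}\,}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator*{\Av}{Av}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Unipotent radicals for flags of length at most eight]
{Counting conjugacy classes and characters of unipotent radicals
for flags of length at most eight}
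\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the unipotent radical of a parabolic subgroup of $\GL_n(q)$.
Goodwin and R\"ohrle proved that the number $k(U)$ of conjugacy classes
of $U$ is a polynomial in $q$ when the corresponding flag has length at
most $5$. We extend this to flags of length at most $8$. In this range
we show, in every characteristic, that the irreducible characters of $U$
are given by Kirillov's formula, and that the number of them of each
degree is a polynomial in $q-1$ with non-negative integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and write $k(H)$ for the number of
conjugacy classes of a finite group $H$. Higman's conjecture
\cite{higman} predicts that $k(H)$ is a polynomial in $q$ when $H$ is
the group of unitriangular matrices in $\GL_n(q)$. It was confirmed for
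$n \le 13$ by A.~Vera-L\'opez and J.~M.~Arregi \cite{VA}, and for
$n \le 16$ by I.~Pak and A.~Soffer \cite{PS}, who also give reasons to
doubt it for large $n$. Its analogue for arbitrary pattern groups is
false \cite{HP}. G.~I.~Lehrer \cite{lehrer} conjectured that the number
of irreducible characters of degree $q^e$ is already a polynomial in
$q$, and I.~M.~Isaacs \cite{isaacs} that it has non-negative
coefficients as a polynomial in $q-1$. Both refinements hold for
$n \le 13$ by work of A.~Evseev \cite{evseev}. Versions of Higman's
conjecture for quivers are studied in \cite{HePe} and \cite{mozgovoy}.

This paper concerns the following extension of Higman's conjecture, posed
by S.~M.~Goodwin and G.~R\"ohrle \cite{GR}. The dimensions of the
subspaces in the flag are fixed, while $q$ runs over all prime powers.

\begin{ques} \label{Q:number}
Let $U = O_p(P)$, where $P \le \GL_n(q)$ is the stabilizer of a flag.
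Is $k(U)$ given by a polynomial in $q$?
\end{ques}

They showed that the answer is yes for flags of length at most $5$. To
our knowledge this has remained the best bound for blocks of arbitrary
size, while the analogue of Isaacs' conjecture has been established for
three blocks, by C.~Nien; see \cite[\S 1]{HY} for a recent account of
both results. We raise both bounds to $8$. Write $k_e(U)$ for the
number of irreducible complex characters of $U$ of degree $q^e$.

\begin{thm} \label{thm:main}
Suppose that $P \le \GL_n(q)$ is the stabilizer of a flag of length at
most $8$, and let $U = O_p(P)$. Then $k(U)$, and each of the numbers
$k_e(U)$, is given by a polynomial in $q-1$ with non-negative integer
coefficients.
\end{thm}

The proof also determines the characters. Write $U = 1+\u$, and fix a
non-trivial additive character $\psi$ of $\FF_q$. The \emph{Kirillov
function} of a coadjoint orbit $\Omega \subseteq \u^*$ is
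\[
\chi_\Omega(1+X) = |\Omega|^{-1/2} \sum_{\lambda \in \Omega} \psi(\lambda(X)).
\]

\begin{thm} \label{thm:char}
For $U$ as in Theorem \ref{thm:main}, and for every prime $p$, the map
$\Omega \mapsto \chi_\Omega$ is a bijection from the coadjoint orbits to
the irreducible characters of $U$.
\end{thm}

Some bound on the length is needed in Theorem \ref{thm:char}, since it
fails for unitriangular groups with $n \ge 13$, see
\cite[\S 2.2]{marberg1}.

Let us explain where the numbers $5$ and $8$ come from. The argument of
\cite{GR} is a sum over the $P$-orbits in $\u$, and it depends on having
a finite list of these that is valid for all fields. By a theorem of
L.~Hille and G.~R\"ohrle \cite{HR}, there is no such list once the
length exceeds $5$. We work in $\u^*$ instead, and do not classify the
$P$-orbits. We keep only the part of a linear form that affects the size
of its coadjoint orbit. This leads to a smaller matrix problem, which
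turns out to have finitely many normal forms for length at most $8$,
though not for length $9$ (Remark \ref{rem:nine}).

The translation to this matrix problem is made in Section
\ref{sec:translation}. It builds on the description of two-sided orbits
by rook placements, which goes back to C.~A.~M.~Andr\'e \cite{andre} (see
also \cite{DI}), and on E.~Marberg's algebra of crossings
\cite{marberg1}; both were developed for Borel subgroups. Lemmas
\ref{L:RS} and \ref{L:char} are a variant of the iterative construction
of characters in \cite{marberg2}, and we include their proofs. What is
new is the passage to blocks of arbitrary size and the two results of
Section \ref{sec:normal}. The first of these lists the normal forms. The
second shows that the associated bilinear forms are supported on
forests, so that their ranks do not depend on the characteristic. No
computer calculation is used.

The same proof applies to the quotients of $U$ by the terms of its
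descending central series, see Remark \ref{rem:quot}. We leave Question
\ref{Q:number} open for flags of length at least $9$.

\section{Translation to a matrix problem} \label{sec:translation}

The length of the flag is arbitrary in this section. We begin with two
lemmas about a finite-dimensional nilpotent associative $\FF_q$-algebra
$J$. An invertible linear map has equally many fixed points on a space
and on its dual, so $1+J$ has exactly $k(1+J)$ coadjoint orbits in $J^*$.
For $\lambda \in J^*$ and $\mu \in \bar\FF_q^\times$, let
$r_\mu(\lambda)$ be the rank of the bilinear form
\[
B(X,Y) = \lambda(XY) - \mu\lambda(YX).
\]
The element $1+X$ fixes $\lambda$ if and only if
$\lambda(XY) = \lambda(YX)$ for all $Y \in J$. Hence the orbit of
$\lambda$ has $q^{r_1(\lambda)}$ elements. We put
\[
R = \{Y \in J \mid \lambda(JY) = 0\}, \qquad
S = \{X \in J \mid \lambda(RX) = 0\}.
\]

\begin{lem} \label{L:RS}
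The space $S$ is a subalgebra containing $R$, the form $B$ induces a
form on $S/R$, and $r_\mu(\lambda) = 2\codim S + r_\mu(\lambda|_S)$.
\end{lem}

\begin{proof}
Clearly $JR \subseteq R \subseteq S$. For $X \in S$ we have
$\lambda(JRX) = 0$, so $RX \subseteq R$; this implies that $S$ is a
subalgebra. For $Y \in R$ and $X \in J$ we have $B(Y,X) = \lambda(YX)$
and $B(X,Y) = -\mu\lambda(YX)$. So in a basis adapted to
$R \subseteq S \subseteq J$, the Gram matrix of $B$ has the shape
\[
\begin{pmatrix} 0 & 0 & A \\ 0 & * & * \\ A' & * & * \end{pmatrix},
\]
where the columns of $A$ and the rows of $A'$ are linearly independent.
The formula follows.
\end{proof}

\begin{lem} \label{L:char}
If $r_\mu(\lambda) = 2e$ for all $\mu \in \bar\FF_q^\times$, then the
Kirillov function of the orbit $\Omega$ of $\lambda$ is an irreducible
character of $1+J$ of degree $q^e$.
\end{lem}

\begin{proof}
We first show that there is a subalgebra $H$ of codimension $e$ with
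$\lambda(H^2) = 0$. If $S \ne J$, this follows from Lemma \ref{L:RS} by
induction on $\dim J$. If $S = J$, then $(X,Y) \mapsto \lambda(XY)$
induces a form on $J/R$ with invertible Gram matrix $A$. The polynomial
$\det(A - \mu A^{T})$ in $\mu$ has degree $\dim J/R$ and non-zero
constant term. As the rank does not depend on $\mu \ne 0$, it has no
roots. Thus $J = R$, and we take $H = J$.

Now $\theta(1+X) = \psi(\lambda(X))$ is a linear character of $1+H$. The
$(1+H)$-orbit of $\lambda$ lies in $\lambda + H^\perp$ and has at least
$|H|/q^{\dim J - 2e} = |H^\perp|$ elements, so it equals
$\lambda + H^\perp$. Extended by zero, $\theta$ is the average of the
functions $1+X \mapsto \psi(\lambda'(X))$ over
$\lambda' \in \lambda + H^\perp$. Therefore the character induced from
$\theta$ is a multiple of $\chi_\Omega$. Both have degree $q^e$, so they
are equal, and $\chi_\Omega$ has norm $1$.
\end{proof}

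All our counting is done with the next lemma, which is a form of the
Bruhat decomposition. We write $\Av$ for the average over a finite set.
A \emph{rook placement} is a matrix with entries $0$ and $1$ having at
most one $1$ in each row and column. When we operate on matrices
supported on a set $T$ of positions, entries that land outside $T$ are
discarded.

\begin{lem} \label{L:rook}
Let $T$ be a finite set of positions, and let $f$ be a function on
$\FF_q^T$ that is invariant under rescaling rows and columns.
\begin{itemize}
\item[(a)] Suppose that the rows and the columns are totally ordered, and
that $f$ is invariant under adding a multiple of a row or column to a
later one. Then $\Av f = \sum_w c_w(q) f(w)$, where $w$ runs over the
rook placements in $T$, and the Laurent polynomials
$c_w \in \ZZ[q^{\pm1}]$ do not depend on $f$ or on the field.
\item[(b)] Suppose that $T$ is a rectangle whose columns are split into
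two totally ordered lists. If $f$ is invariant under all invertible row
operations, and under adding a multiple of a column to a later column of
the same list, then the same holds with $w$ running over the matrices
that restrict to a rook placement on each list.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use induction on $|T|$. Let $(a,b)$ be the lexicographically first
position; no operation adds anything to it. A proportion $1/q$ of the
matrices vanish there, and for these we use induction. In the others we
rescale this entry to $1$, and clear the rest of row $a$ and then of
column $b$. For fixed entries in this row and column, the remaining
entries are merely translated. So induction applies to them.

(b) Average over the second part and apply (a) to the first. Given the
resulting rook placement $w'$, order the rows by putting the zero rows of
$w'$ first, followed by the others in the reverse order of the columns
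containing their $1$. The effect on $w'$ of rescaling a row, or of adding
it to a later row, can be undone by a column operation in the first list.
Hence (a) applies to the second part.
\end{proof}

Fix $0 = d_0 \le d_1 \le \dots \le d_t = n$. The \emph{level} $|a|$ of
$a \in \{1,\dots,n\}$ is the least $i$ with $a \le d_i$. Let $\p$ and
$\u$ be spanned by the matrix units $E_{ab}$ with $|a| \le |b|$ and
$|a| < |b|$ respectively. Then $P = \p^\times$ is the stabilizer of a
flag of length $t$, and $U = 1+\u$. The \emph{two-sided orbit} of
$\lambda \in \u^*$ consists of the forms $X \mapsto \lambda(xXy)$ with
$x,y \in P$.

We regard a rook placement $\Lambda$ in $\{(a,b) \mid |a|<|b|\}$ as a set
of \emph{arcs} $\alpha = (\alpha^-,\alpha^+)$, and define
\[
\lambda_\Lambda(X) = \sum_{\alpha \in \Lambda} X_{\alpha^-\alpha^+},
\qquad
\lambda_{\Lambda,g}(X) = \lambda_\Lambda(gX) \quad (g \in P).
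\]
Multiplication by upper triangular matrices on the two sides performs the
operations of Lemma \ref{L:rook}(a) on the matrix $(\lambda(E_{ab}))$,
with the columns in decreasing order. So every two-sided orbit contains
some $\lambda_\Lambda$, and every $\lambda \in \u^*$ is $P$-conjugate to
some $\lambda_{\Lambda,g}$. Let $f$ be a function on $\u^*$ that is
invariant under conjugation by $P$. Then
$\lambda \mapsto \Av_{g \in P} f(X \mapsto \lambda(gX))$ is constant on
two-sided orbits and has the same average as $f$. Hence
\begin{equation} \label{e:first}
\Av_{\lambda \in \u^*} f(\lambda)
= \sum_\Lambda c_\Lambda(q) \Av_{g \in P} f(\lambda_{\Lambda,g}).
\end{equation}

We now fix $\Lambda$. If $|\alpha^-| = i$ and $|\alpha^+| = k$, we say
that $\alpha$ \emph{starts} at $i$, \emph{ends} at $k$ and has
\emph{type} $ik$. For $\alpha$ of type $ik$ and $\beta$ of type $jl$, we
define
\begin{align*}
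\alpha \le \beta \quad &\text{if } i \le j \text{ and } k \le l, \\
\alpha \prec \beta \quad &\text{if } i<j<k<l, \\
(\alpha,\beta) \text{ is \emph{linked}} \quad &\text{if } i+2 \le j \le k \le l-2.
\end{align*}
Let $Z$ be the space of $\Lambda \times \Lambda$ matrices over $\FF_q$
supported on the linked pairs.

Let $\CG$ be the algebra spanned by the matrix units $F_{\alpha\beta}$
with $\alpha \le \beta$, and let $G = \CG^\times$. The conditions
``$i<j$ and $k<l$'' and ``$i+2 \le j$ and $k+2 \le l$'' define ideals
$\CN$ and $\CM$ of $\CG$, with $\CN^2 \subseteq \CM$. Putting
$z(X) = \sum z_{\alpha\beta}X_{\alpha\beta}$, we identify $Z$ with the
space of linear forms on $\CM$ that vanish on the ideal of $\CM$ defined
by $k<j$. Thus $G$ acts on $Z$ by conjugation. For distinct arcs
$\alpha \le \beta$, the element $1+cF_{\alpha\beta}$ adds a multiple of
row $\alpha$ to row $\beta$, and the opposite multiple of column $\beta$
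to column $\alpha$. Entries in unlinked positions are discarded. These
\emph{elementary operations} and the diagonal matrices generate $G$.

Let $\rho_\mu(z)$ be the rank of the form $z(XY) - \mu z(YX)$ on $\CN$.
It is constant on $G$-orbits. The $F_{\alpha\beta}$ with $k \le j$ lie in
both kernels of this form. So $\rho_\mu(z)$ is the rank of the matrix,
indexed by the pairs $\alpha \prec \beta$, with entries
\begin{equation} \label{e:gram}
z_{\alpha\gamma} \text{ in position } ((\alpha,\beta),(\beta,\gamma)),
\qquad -\mu z_{\alpha\gamma} \text{ in the transposed position},
\end{equation}
and zeros elsewhere. Finally, for $g \in P$ we define $z(g) \in Z$ by
\[
z(g)_{\alpha\gamma} = g_{\gamma^-\alpha^+}
\quad \text{for linked } (\alpha,\gamma).
\]

\begin{prop} \label{prop:rank}
There is an integer $s_\Lambda$, independent of $q$, $g$ and $\mu$, such
that $r_\mu(\lambda_{\Lambda,g}) = 2s_\Lambda + \rho_\mu(z(g))$.
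\end{prop}

\begin{proof}
We apply Lemma \ref{L:RS} to $\lambda_{\Lambda,g}$. As $g\u = \u$, the
space $R$ does not depend on $g$. As $\u g = \u$, we have $gR = R$, so
$S$ does not depend on $g$ either. Take $g=1$. Then $R$ is spanned by the
matrix units of $\u$ other than the $E_{c\beta^+}$ with
$\beta \in \Lambda$ and $|\beta^-| < |c| < |\beta^+|$. The space $S$ is
defined by the equations $X_{c\beta^+} = 0$ for
$E_{\beta^- c} \in R$. So it is spanned by $R$ and those of the above
$E_{c\beta^+}$ for which $E_{\beta^- c} \notin R$. This last condition
says that $c = \alpha^+$ for an arc $\alpha \prec \beta$. Thus
$s_\Lambda = \codim S$ is independent of $q$, and the
$E_{\alpha^+\beta^+}$ with $\alpha \prec \beta$ form a basis of $S/R$.
For $\alpha \prec \beta \prec \gamma$ we have
\[
\lambda_{\Lambda,g}(E_{\alpha^+\beta^+}E_{\beta^+\gamma^+})
= g_{\gamma^-\alpha^+}.
\]
This vanishes unless $|\gamma^-| \le |\alpha^+|$, in which case
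$(\alpha,\gamma)$ is linked. So the form on $S/R$ has the Gram matrix
\eqref{e:gram} with $z = z(g)$.
\end{proof}

For $z \in Z$, let $\nu(z)$ be the number of $g \in P$ with $z(g) = z$.
Let $z^{(k)}$ be the submatrix of $z$ with rows of types $ik$,
$i \le k-2$, and columns of types $kl$, $l \ge k+2$.

\begin{lem} \label{L:fibre}
The function $\nu$ is $G$-invariant. It depends only on the ranks of the
$z^{(k)}$, and for given ranks it is either zero or a fixed product of
factors $q$ and $q^i-1$.
\end{lem}

\begin{proof}
The entries of $z(g)$ are distinct entries of $g$. The matrix
$z(g)^{(k)}$ is the transpose of a submatrix of the $k$th diagonal block,
and the other entries lie above the diagonal blocks. The number of
elements of $\GL_m(q)$ with a prescribed $a \times b$ submatrix of rank
$r$ is
\[
q^{(m-a)r} \prod_{i=0}^{b-r-1} (q^{m-a}-q^i) \prod_{i=b}^{m-1} (q^m-q^i),
\]
as one sees by first completing the $b$ columns. This proves the second
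assertion. A row ending before $k$ vanishes in the columns starting at
$k$, and a column starting after $k$ vanishes in the rows ending at $k$.
So $G$ changes $z^{(k)}$ only by row and column operations.
\end{proof}

The last lemma of this section is needed only for the positivity of the
coefficients.

\begin{lem} \label{L:conj}
If $\lambda_{\Lambda,g}$ and $\lambda_{\Lambda,g'}$ are $P$-conjugate,
then $z = z(g)$ and $z' = z(g')$ are $G$-conjugate.
\end{lem}

\begin{proof}
Suppose that $\lambda_{\Lambda,g'}(X) = \lambda_{\Lambda,g}(y^{-1}Xy)$,
and put $x = g'yg^{-1}$. Then
$\lambda_\Lambda(xY) = \lambda_\Lambda(Yy)$ for all $Y \in \u$. Taking
for $Y$ a matrix unit, we find for arcs $\gamma,\delta$ that
\begin{itemize}
\item $x_{\delta^- c} = 0$ if $|c| < |\delta^+|$ and $c$ is not of the form $\beta^-$;
\item $y_{c\gamma^+} = 0$ if $|c| > |\gamma^-|$ and $c$ is not of the form $\beta^+$;
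\item $x_{\delta^-\gamma^-} = y_{\delta^+\gamma^+}$ if $|\gamma^-| < |\delta^+|$.
\end{itemize}
Let $h_{\delta\gamma}$ be this common value if $|\gamma^-| < |\delta^+|$,
and $0$ otherwise. Since $x,y \in P$, we have $h \in \CG$. Moreover, each
diagonal block of $x$ is block triangular, and the submatrices of $h$
belonging to a single type occur as its diagonal blocks. Hence $h \in G$.

For a linked pair $(\alpha,\delta)$, comparing the
$(\delta^-,\alpha^+)$ entries in $xg = g'y$ gives
\[
\sum_\gamma h_{\delta\gamma} z_{\alpha\gamma}
= \sum_\beta z'_{\beta\delta} h_{\beta\alpha},
\]
that is, $z(F_{\alpha\delta}h) = z'(hF_{\alpha\delta})$. Both sides of the
latter equation vanish for the other matrix units in $\CM$. So $h$
conjugates $z$ to $z'$.
\end{proof}

\section{Normal forms} \label{sec:normal}

From now on $t = 8$. Shorter flags are covered by allowing
$d_i = d_{i+1}$. We keep $\Lambda$ fixed, and print the types of columns
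in bold. A matrix $w \in Z$ with entries $0$ and $1$ defines a bipartite
graph $\Delta(w)$. Its vertices are the rows and the columns of $w$, and
its edges are the entries equal to $1$.

\begin{prop} \label{prop:normal}
There are a finite set $\CR_\Lambda$ of matrices with entries $0$ and
$1$, and Laurent polynomials $c_{\Lambda,w} \in \ZZ[q^{\pm1}]$, all
independent of the field, such that
\[
\Av_{z \in Z} f(z) = \sum_{w \in \CR_\Lambda} c_{\Lambda,w}(q) f(w)
\]
for every $G$-invariant function $f$ on $Z$. In particular,
$\CR_\Lambda$ meets every $G$-orbit. For $w \in \CR_\Lambda$, each
component of $\Delta(w)$ with more than one edge is a path, and its
sequence of types is a segment of one of the following:
\begin{itemize}
\item[(1)] $X \ed 15 \ed Y$, where $X$ is $\col{37}$ or $24 \ed \col{47}$,
and $Y$ is $\col{48} \ed 24$ or $\col{38} \ed 14 \ed \col{47}$;
\item[(2)] $X \ed \col{48} \ed Y$, where $X$ is $26$ or $\col{57} \ed 25$,
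and $Y$ is $15 \ed \col{57}$ or $16 \ed \col{58} \ed 25$;
\item[(3)] $\col{57} \ed 15 \ed \col{48} \ed 24$, \quad
$\col{57} \ed 15 \ed \col{38}$, \quad $16 \ed \col{48} \ed 24$;
\item[(4)] $\col{46} \ed 14 \ed \col{37}$, \quad
$\col{46} \ed 14 \ed \col{38}$;
\item[(5)] $35 \ed \col{58} \ed 16$, \quad $35 \ed \col{58} \ed 26$,
\quad $35 \ed \col{58} \ed 36$, \quad $36 \ed \col{68} \ed 46$.
\end{itemize}
\end{prop}

\begin{proof}
The linked pairs of types are the non-empty cells of the following table.
The numbers divide them into five \emph{layers}.
\[
\begin{array}{c|ccc|ccccccc}
 & \col{35} & \col{36} & \col{46} & \col{37} & \col{38} & \col{47}
 & \col{48} & \col{57} & \col{58} & \col{68} \\ \hline
13 & 4 & 4 &   & 1 & 1 &   &   &   &   &   \\
14 &   & 4 & 4 & 2 & 2 & 1 & 1 &   &   &   \\
24 &   &   & 4 &   &   & 1 & 1 &   &   &   \\
15 &   &   &   & 3 & 3 & 3 & 3 & 1 & 1 &   \\
25 &   &   &   &   &   & 3 & 3 & 1 & 1 &   \\
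16 &   &   &   &   & 3 &   & 3 &   & 2 & 1 \\
26 &   &   &   &   &   &   & 3 &   & 2 & 1 \\ \hline
35 &   &   &   &   &   &   &   & 5 & 5 &   \\
36 &   &   &   &   &   &   &   &   & 5 & 5 \\
46 &   &   &   &   &   &   &   &   &   & 5
\end{array}
\]
A row may be added to a row of larger or equal type, and a column to a
column of smaller or equal type. An elementary operation affects both
rows and columns only if both arcs have types among $35$, $36$, $46$.
Transposing and replacing each level $i$ by $9-i$ interchanges row and
column operations, preserves layers $1$, $2$, $3$, and interchanges
layers $4$ and $5$. The word ``symmetrically'' refers to this.

No operation adds an entry of a layer to an entry of an earlier layer.
So the average of $f$ over the layers after the $s$th is a $G$-invariant
function of the first $s$ layers. In Step $s$ we work with this function,
assume that the earlier layers are in normal form, and express its
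average over layer $s$ as a combination of its values at normal forms.
Likewise, when Lemma \ref{L:rook} is applied to part of a layer, we first
average over the parts not yet treated. We use two devices throughout.

\emph{Clearing.} Adding a row or column that is already in normal form
translates the current layer by a fixed vector. If such vectors span a
space $D$, we may restrict the average to any subspace that together with
$D$ spans the layer. If $D$ contains the unit vector at some position,
entries created there may be discarded.

\emph{Compensation.} The earlier layers are unchanged if we rescale all
arcs in a component of their graph by the same scalar. They are also
unchanged if, for two components with the same sequence of types, we
perform the same operation on all pairs of corresponding arcs. In each
use below, only one vertex of each component has entries left in the
current layer. So rows and columns may be rescaled, and those with the
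same name may be added to one another. We order the latter arbitrarily.

A superscript $\circ$ marks a row or column that is zero in the earlier
layers.

\smallskip
\emph{Step 1.} Layer $1$ consists of four independent blocks. In each of
them the row types and the column types are totally ordered, so Lemma
\ref{L:rook}(a) reduces it to a rook placement. We write $14^+$ for a row
of type $14$ with a $1$ in a column $\col{47}$, and $15^+$, $25^+$ for
rows of these types with a $1$ in a column $\col{57}$. Symmetrically, we
write $\col{58}^+$ for a column $\col{58}$ with a $1$ in a row $25$, and
$\col{48}^+$, $\col{47}^+$ for columns with a $1$ in a row $24$.

\smallskip
\emph{Step 2.} Consider the block $14 \times \{\col{37},\col{38}\}$. A
column with a $1$ in a row $13$ can be cleared, and so can a row with a
$1$ in a column $\col{48}$. A row $14^+$ can be cleared in the columns
$\col{37}$. Lemma \ref{L:rook}(a) applies to what is left, with the rows
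in the order $14^\circ, 14^+$ and the columns in the order
$\col{38}^\circ, \col{37}^\circ$. We write $\col{38}^+$ for a column that
receives a $1$ in a row $14^+$. We write $14^{37}$, $14^{38}$ for a row
$14^\circ$ that receives a $1$ in a column $\col{37}$, $\col{38}$
respectively. The other block of layer $2$ is treated symmetrically, and
gives rows $16^+$ and columns $\col{58}^{26}$, $\col{58}^{16}$.

\smallskip
\emph{Step 3.} Suppose that a row of type $13$, $14$ or $24$ has a single
$1$, in column $\gamma$. It allows us to discard the positions
$(\alpha,\gamma)$ of layer $3$: all of them if its type is $13$ or $14$,
and those with $\alpha$ starting at $2$ if its type is $24$. We use the
columns $\col{68}$, $\col{58}$, $\col{57}$ with a single $1$
symmetrically.

The only rows of these three types with two non-zero entries are rows
$14^+$, with entries in a column $\gamma$ of type $\col{47}$ and a column
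$\gamma'$ named $\col{38}^+$. Add such a row to a row $\alpha$ meeting
layer $3$. If $\alpha$ is not of type $15$, at most one of
$(\alpha,\gamma)$ and $(\alpha,\gamma')$ is linked. If $\alpha$ has type
$15$ but is not $15^\circ$, then $(\alpha,\gamma)$ has already been
discarded. In these cases both positions may be discarded. If $\alpha$ is
$15^\circ$, we use the operation to clear $(\alpha,\gamma)$. The columns
$\col{58}^+$ with two non-zero entries are used symmetrically.

The rows and columns that survive are $15^\circ$, $\col{48}^\circ$, and
those in the four lists
\[
L_1 = (25^\circ, 25^+, 26^\circ), \qquad L_2 = (15^+, 16^\circ, 16^+),
\]
\[
M_1 = (\col{47}^\circ, \col{47}^+, \col{37}^\circ), \qquad
M_2 = (\col{48}^+, \col{38}^\circ, \col{38}^+).
\]
Among these, the positions that survive are all those in a row
$15^\circ$ or in a column $\col{48}^\circ$, together with the blocks
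\begin{equation} \label{e:last}
25^\circ \times \col{47}^\circ \qquad \text{and} \qquad
\{15^+,16^\circ\} \times \{\col{48}^+,\col{38}^\circ\}.
\end{equation}
Every other position in a surviving row and a surviving column is
unlinked or may be discarded.

A row $15^\circ$ can be added to any surviving row, and a row in $L_1$ or
$L_2$ can be added to any later row of the same list, without disturbing
the earlier layers. Indeed, either the first row is zero in these layers,
or compensation applies, or its entry in a column $\col{57}$ moves to a
row ending at $6$, where it is unlinked. The symmetric statements hold
for columns.

We now reduce in three stages. First apply Lemma \ref{L:rook}(a) to
$15^\circ \times \col{48}^\circ$. As in the proof of that lemma, the rows
and columns that receive a $1$ can be cleared completely, and we set them
aside. Next apply Lemma \ref{L:rook}(b) to the remaining rows $15^\circ$
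and the lists $M_1, M_2$, and symmetrically to the remaining columns
$\col{48}^\circ$ and the lists $L_1, L_2$. This produces components as in
(1) and (2).

A column that has just received a $1$ from a row $15^\circ$ can be
cleared in \eqref{e:last} by means of that row. A second entry of the row
does no harm, because it lies in the other list and so lands in a
position that is discarded. We clear rows symmetrically. Finally, Lemma
\ref{L:rook}(a) applies to what is left of each block in \eqref{e:last}.
This produces single edges and components as in (3).

\smallskip
\emph{Step 4.} Each column ending at $7$ or $8$ has at most one non-zero
entry in the rows of types $13$, $14$, $24$. Using these columns, we
clear layer $4$ in every row with a $1$ in layer $1$, and we clear the
rows $14^{37}$ and $14^{38}$ in the columns $\col{36}$. Order the
remaining rows and the columns as
\[
13^\circ, 14^\circ, 14^{37}, 14^{38}, 24^\circ
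\qquad \text{and} \qquad \col{46}, \col{36}, \col{35}.
\]
Each can be added to any later one. To see this, note that the entry of a
row $14^{37}$ or $14^{38}$ in layer $2$ is unlinked when moved to a row
$24$. Also, the effect on layer $2$ of adding a row $14^{37}$ to a row
$14^{38}$ is undone by adding a multiple of the corresponding column
$\col{38}$, which has only one non-zero entry, to the corresponding
column $\col{37}$. So Lemma \ref{L:rook}(a) applies. The new components
are single edges or as in (4).

\smallskip
\emph{Step 5.} Symmetrically to Step 4, clearing leaves the columns
\[
\col{68}^\circ, \col{58}^\circ, \col{58}^{26}, \col{58}^{16}, \col{57}^\circ,
\]
each of which can be added to any later one. The last three meet only the
rows $35$. Adding row $\alpha$ to row $\beta$ now also adds column
$\beta$ to column $\alpha$. We therefore order the arcs of each of the
types $35$, $36$, $46$ according to the row in which their column has its
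$1$ in layer $4$, with zero columns last. If $\alpha$ precedes an arc
$\beta$ of the same type, then the disturbance is undone by one of the
row operations of Step 4, and this does not touch layer $5$.

We may thus apply the transpose of Lemma \ref{L:rook}(b) to the columns
$\col{68}^\circ$ and the lists of rows $36$ and $46$. A row $36$ that
receives a $1$ can then be cleared in the columns $\col{58}^\circ$, since
$(46,\col{58})$ is unlinked. We apply the same lemma to the columns
$\col{58}^\circ$, the rows $35$ and the remaining rows $36$. A row $35$
that receives a $1$ can be cleared in the remaining columns, since these
do not meet the rows $36$. Lemma \ref{L:rook}(a) applies to the rest. The
new components are single edges or as in (5).

No choice made in these steps depends on the field or on $f$, so the
proof is complete.
\end{proof}

We record three consequences of the list, for $w \in \CR_\Lambda$.
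\begin{itemize}
\item[(i)] A row of type $13$ has at most one neighbour in $\Delta(w)$.
\item[(ii)] A row ending at $k$ has at most one neighbour starting at $k$.
\item[(iii)] If a row of type $14$ has two neighbours, one of them of
type $\col{37}$ or $\col{46}$, then its component is one of the two paths
in (4).
\end{itemize}

Let $\Gamma(w)$ be the graph underlying the matrix \eqref{e:gram} for
$z=w$. Its vertices are the pairs $\alpha \prec \beta$, and it has an
arrow $(\alpha,\beta) \to (\beta,\gamma)$ whenever
$w_{\alpha\gamma} = 1$. We call $\beta$ the \emph{middle} of this arrow.

\begin{prop} \label{prop:forest}
For $w \in \CR_\Lambda$, the graph $\Gamma(w)$, with directions ignored,
is a forest.
\end{prop}

\begin{proof}
The arrows out of $(\alpha,\beta)$ have middle $\beta$ and correspond to
certain neighbours of row $\alpha$. The arrows into $(\alpha,\beta)$ have
middle $\alpha$ and correspond to certain neighbours of column $\beta$. A
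middle neither starts at $1$ nor ends at $8$. Suppose that $C$ is a
cycle.

No arrow of $C$ has a middle of type $24$. For such an arrow leaves a
vertex of type $(13,24)$, which has degree at most $1$ by (i). Nor does
$C$ have a middle of type $35$. Such an arrow leaves a vertex
$(\alpha,\beta)$ with $\alpha$ of type $14$ or $24$. By (ii) no other
arrow leaves this vertex, and $\alpha$ is not a middle on $C$.

The arrows with a given middle form a graph that embeds in the forest
$\Delta(w)$, so $C$ has more than one middle. Choose a middle $\beta$ on
$C$ that ends as late as possible, and a maximal segment of $C$ with this
middle. By the choice of $\beta$, the ends of the segment have the form
$(\alpha,\beta)$ and $(\alpha',\beta)$, and $C$ continues with arrows
into them. So $\alpha$ and $\alpha'$ are distinct middles on $C$. They
are joined by a path in $\Delta(w)$ whose rows are all $\prec \beta$ and
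whose columns are all $\succ \beta$. Neither of them starts at $1$ or has
type $24$ or $35$, so Proposition \ref{prop:normal} leaves two cases.

\emph{Case 1.} The path is $25 \ed \col{58} \ed 16 \ed \col{48} \ed 25$
or $25 \ed \col{58} \ed 16 \ed \col{48} \ed 26$. Then $\beta$ has type
$37$. Let $\delta$ be the column $\col{58}$, and let $\alpha$ be the end
adjacent to it. The cycle contains an arrow
$(\epsilon,\alpha) \to (\alpha,\beta)$, where $\epsilon$ has type $13$ or
$14$. No arrow enters $(\epsilon,\alpha)$, so $C$ contains a second arrow
$(\epsilon,\alpha) \to (\alpha,\gamma)$. By (i) and (iii), the column
$\gamma$ has type $\col{46}$ and its only neighbour is $\epsilon$. Hence
$C$ contains an arrow out of $(\alpha,\gamma)$. This goes to
$(\gamma,\delta)$, as $\delta$ is the only neighbour of row $\alpha$. No
arrow leaves $(\gamma,\delta)$, since $\delta$ ends at $8$. No other
arrow enters it, since the other neighbour of $\delta$ has type $16$ and
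$16 \not\prec 46$. This is a contradiction.

\emph{Case 2.} The path is $36 \ed \col{68} \ed 46$. Then $\beta$ has
type $57$. Let $\alpha$ be the end of type $46$. The cycle contains an
arrow $(\epsilon,\alpha) \to (\alpha,\beta)$, where $\epsilon$ ends at
$5$. By (ii) no other arrow leaves $(\epsilon,\alpha)$, so $C$ contains
an arrow $(\zeta,\epsilon) \to (\epsilon,\alpha)$. Being a middle on $C$,
the arc $\epsilon$ has type $25$, and then $\zeta$ has type $14$. As
before, $C$ contains a second arrow
$(\zeta,\epsilon) \to (\epsilon,\gamma)$. By (iii), the column $\gamma$
has type $\col{37}$ or $\col{38}$ and its only neighbour is $\zeta$.
Hence $C$ contains an arrow out of $(\epsilon,\gamma)$. So $\gamma$ is a
middle on $C$, necessarily of type $37$. Choosing $\gamma$ in place of
$\beta$ puts us in Case 1.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:char}}
\label{sec:proof}

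The results of the previous section are used through the following lemma.

\begin{lem} \label{L:uniform}
For $w \in \CR_\Lambda$, the rank $\rho_\mu(w)$ is even and independent
of $q$ and $\mu$, and $\nu(w)$ is given by a polynomial in $q$.
\end{lem}

\begin{proof}
The non-zero entries of the matrix \eqref{e:gram} come in transposed
pairs, one pair for each edge of the forest $\Gamma(w)$. Deleting a leaf
and its neighbour lowers the rank by exactly $2$. By induction, the rank
is even and depends only on the forest. By (ii), each row of $w^{(k)}$
has at most one non-zero entry, so the rank of $w^{(k)}$ is the number of
its non-zero columns. Now apply Lemma \ref{L:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Every $\lambda \in \u^*$ is $P$-conjugate to some $\lambda_{\Lambda,g}$,
and $z(g)$ is $G$-conjugate to some $w \in \CR_\Lambda$. By Proposition
\ref{prop:rank} and Lemma \ref{L:uniform}, the rank
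$r_\mu(\lambda) = 2s_\Lambda + \rho_\mu(w)$ is independent of $\mu$. So
every $\chi_\Omega$ is an irreducible character, by Lemma \ref{L:char}.
Distinct orbits give orthogonal functions, and there are $k(U)$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:char}, we have $k(U) = \sum_e k_e(U)$, where
$e \le \dim\u$, and $q^{2e}k_e(U)$ is the number of $\lambda \in \u^*$
with $r_1(\lambda) = 2e$. We apply \eqref{e:first} to the characteristic
function of this set. We then use Proposition \ref{prop:rank} and Lemma
\ref{L:fibre} to pass from $P$ to $Z$, and apply Proposition
\ref{prop:normal}. This gives
\begin{equation} \label{e:count}
k_e(U) = \frac{q^{\dim\u - 2e}}{|P|} \sum_\Lambda c_\Lambda(q)\, q^{\dim Z}
\sum_{\substack{w \in \CR_\Lambda \\ 2s_\Lambda + \rho_1(w) = 2e}}
c_{\Lambda,w}(q)\, \nu(w),
\end{equation}
where $Z$ and $\nu$ depend on $\Lambda$. By Lemma \ref{L:uniform}, the
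right side is a single rational function of $q$, valid for all prime
powers. It therefore suffices to show that, for infinitely many $q$, the
number $k_e(U)$ agrees with a fixed polynomial in $q-1$ with non-negative
integer coefficients.

For $w \in \CR_\Lambda$, let $C(\Lambda,w)$ be the set of $P$-conjugates
of those $\lambda_{\Lambda,g}$ for which $z(g)$ lies in the $G$-orbit of
$w$. By Lemma \ref{L:conj}, these sets partition the two-sided orbit of
$\lambda_\Lambda$ as $w$ runs over representatives of the $G$-orbits. The
stabilizers of $\lambda_\Lambda$ in $P \times P$ and of $w$ in $G$ are
the unit groups of the algebras
\begin{align*}
A_\Lambda &= \{(x,y) \in \p \times \p \mid
\lambda_\Lambda(xX) = \lambda_\Lambda(Xy) \text{ for all } X \in \u\}, \\
A_w &= \{h \in \CG \mid w(hX) = w(Xh) \text{ for all } X \in \CM\}.
\end{align*}
The map sending $(g,y) \in P \times P$ to the conjugate of
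$\lambda_{\Lambda,g}$ by $y$ has image the two-sided orbit, and its
fibres have $|A_\Lambda^\times|$ elements. Hence
\begin{equation} \label{e:class}
|C(\Lambda,w)| = \frac{|P|\,|G|\,\nu(w)}{|A_\Lambda^\times|\,|A_w^\times|}.
\end{equation}

Fix $p$. There are finitely many $\Lambda$ and $w$, and the above
algebras are defined over $\FF_p$. So there is a power $q_0$ of $p$ with
two properties. First, the semisimple quotients of all these algebras
split over $\FF_{q_0}$. Second, whenever two of the $\lambda_\Lambda$, or
two elements of some $\CR_\Lambda$, lie in the same orbit over
$\bar\FF_p$, they already do so over $\FF_{q_0}$. Let $q$ run over the
powers of $q_0$. Then a fixed list of sets $C(\Lambda,w)$ partitions
$\u^*$, and each term on the right of \eqref{e:class} is zero or a fixed
product of factors $q$ and $q^i-1$.

The set $C(\Lambda,w)$ is a union of coadjoint orbits of size $q^{2e}$,
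where $2e = 2s_\Lambda + \rho_1(w)$. So its contribution
$|C(\Lambda,w)|/q^{2e}$ to $k_e(U)$ is an integer. A quotient of monic
polynomials in $\ZZ[q]$ that is an integer for infinitely many integers
$q$ lies in $\ZZ[q]$, by division with remainder. Each non-zero
contribution is thus a power of $q$ times a product of cyclotomic
polynomials. As a polynomial in $q-1$, it is monic and its roots have
non-positive real part. Its coefficients are therefore non-negative, and
the theorem follows.
\end{proof}

\begin{rem} \label{rem:quot}
Let $\n \subseteq \u$ be an ideal of $\p$, that is, a suitable sum of
blocks, and let $N = 1+\n$. The annihilator $\n^\perp$ is a union of
two-sided orbits, and $\chi_\Omega$ factors through $U/N$ if and only if
$\Omega \subseteq \n^\perp$. Restricting \eqref{e:count} and the
subsequent argument to those $\Lambda$ with
$\lambda_\Lambda \in \n^\perp$ proves both theorems for $U/N$. This
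includes the quotients of $U$ by the terms of its descending central
series.
\end{rem}

\begin{rem} \label{rem:nine}
Proposition \ref{prop:normal} has no analogue for $t = 9$. Let $\Lambda$
consist of one arc of each of the types $16$, $25$, $49$ and $58$. Then
$Z$ is the space of all $2 \times 2$ matrices with rows $16$, $25$ and
columns $\col{49}$, $\col{58}$. The two rows are incomparable, as are the
two columns, so $G$ acts only by rescaling. On matrices with non-zero
entries, the ratio $z_{16,49}\,z_{25,58}/(z_{16,58}\,z_{25,49})$ is
invariant, and there are at least $q-1$ orbits. This marks the limit of
the method; it does not show that $k(U)$ fails to be a polynomial for
flags of length $9$.
\end{rem}

\end{document}
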